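# Existence, instability and stability of large-amplitude electron-acoustic solitary waves with non-thermal electrons

Claude

*Autonomous unpublished manuscript*

**Abstract:** Electron-acoustic waves are studied in the full fluid model of cold electrons, Cairns-distributed hot electrons and stationary ions, with no small-amplitude reduction. For every density ratio and every non-thermal parameter $\delta<1/2$, we determine exactly which Mach numbers carry a solitary wave or a double layer. We prove that the supersolitons just beyond a double layer are linearly and nonlinearly unstable. This holds for any increasing density law of the inertialess species. The branch that starts from the Korteweg–de Vries (KdV) pulse can also become unstable. When the cold electrons outnumber the hot ones, solitary waves of arbitrarily large amplitude exist, and all sufficiently fast ones are spectrally stable.

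## 1. Introduction

Electron-acoustic waves occur in plasmas with two electron populations and are used to interpret electrostatic pulses in the auroral zone. Energetic tails of the hot population are often modelled by the distribution of Cairns et al. [2].

The pseudo-potential method [3] was applied to these waves by Mace et al. [4] for Maxwellian hot electrons, and by Singh and Lakhina [5] for non-thermal ones. El-Wakil et al. [1] plotted the pseudo-potential for selected parameters and listed solitary, explosive and rational solutions of the associated KdV equation. In related models a Cairns species produces double layers [6], and further solitary waves may lie beyond the double-layer speed [7]. These are called supersolitons [8, 9]. Their existence domains have mostly been mapped numerically.

Less is known about stability. For ion-acoustic waves with Boltzmann electrons, Haragus and Scheel [10] and Bae and Kwon [11] proved linear stability at small amplitude. The recent works [12, 13] also concern small waves. Bae and Kwon gave an instability criterion for large waves and examined it numerically. Supersolitons have been studied by simulation, with reports both of persistence [14] and of break-up in collisions [15]. We also recall numerical evidence, due to E. Pelinovsky and co-workers, that the analogous "pyramidal" solitons of generalized KdV equations are unstable. We know of no published proof that a supersoliton of a plasma fluid model is unstable, or that a large solitary wave of such a model is spectrally stable.

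We prove both for the model of [1]. The momentum criterion for instability goes back to Pego and Weinstein [16], and we adapt it from the Boltzmann setting of [11]. The passage to nonlinear instability follows Grenier [17]. Our large-speed limit is similar in spirit to the high-energy limit of lattice waves [18].

Section 2 gives the equations, and Section 3 classifies the waves. Section 4 constructs an Evans function, which is applied to instability in Section 5 and to stability in Section 6. Sections 7 and 8 contain the discussion and conclusion.

## 2. Basic Equations

In the normalization of [1], the cold density $n$, the velocity $u$ and the potential $\phi$ obey

$$n_t+(nu)_x=0,\qquad u_t+uu_x=\alpha\phi_x,\qquad \phi_{xx}=\frac n\alpha+n_h-1-\frac1\alpha ,\tag{1}$$

where $n_h=(1-\beta\phi+\beta\phi^2)e^\phi$, $\beta=4\delta/(1+3\delta)$, and $\alpha>0$ is the hot-to-cold density ratio. We assume $0\le\delta<1/2$, that is, $0\le\beta<4/5$. This includes the auroral value $\delta=0.48$ of [1].

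Put $y=-\phi$, $\psi=\alpha y$, and

$$g(y)=1-(1+\beta y+\beta y^2)e^{-y},\qquad G(y)=\int_0^y g=y-1-3\beta+(1+3\beta+3\beta y+\beta y^2)e^{-y}.$$

Then

$$g'=(1-\beta-\beta y+\beta y^2)e^{-y}>0,\qquad g''=-(1-3\beta y+\beta y^2)e^{-y}.\tag{2}$$

With $h(\psi)=1+\alpha g(\psi/\alpha)$, system (1) becomes

$$n_t+(nu)_x=0,\qquad u_t+uu_x=-\psi_x,\qquad \psi_{xx}=h(\psi)-n.\tag{3}$$

We also use the mass coordinate $a$, defined by $da=n\,dx-nu\,dt$. With $J=1/n$ and $E=-\psi_x$,

$$J_t=u_a,\qquad u_t=E,\qquad \psi_a=-JE,\qquad E_a=1-Jh(\psi).\tag{4}$$

## 3. Nonlinear Arbitrary Amplitude

Consider a smooth wave of speed $M>0$ that tends to $(n,u,\psi)=(1,0,0)$ at one end. It satisfies $n(M-u)=M$ and $u=M-\sqrt{M^2-2\psi}$, with $2\psi<M^2$, and

$$\tfrac12\psi_x^2=U(\psi;M):=\int_0^\psi h-Mu=\alpha^2G-\tfrac12u^2.\tag{5}$$

Thus $-U/\alpha^2$ is the pseudo-potential of [1]. Suppose $U>0$ between $0$ and the next zero of $U$. The wave is *solitary* if that zero is simple. It is a *double layer*, joining two uniform states, if the zero is multiple.

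For $y>0$ define

$$\mathcal M(y)=\frac{y+\alpha G}{\sqrt{2G}},\qquad R(y)=\frac yG-\frac2g,\qquad M_s=(1-\beta)^{-1/2}.$$

The ratio $G/y$ increases from $0$ to $1$. For $\alpha>1$, let $y_*$ solve $\alpha G(y_*)=y_*$ and put $M_*=\sqrt{2\alpha y_*}$. For $\alpha\le1$, put $y_*=M_*=\infty$. We also have

$$2G-yg=P_0-\beta P_1,\qquad P_0=y-2+(y+2)e^{-y},\qquad P_1=6-(6+6y+3y^2+y^3)e^{-y}>0 .$$

Set $\beta_0=\min_{y>0}P_0/P_1$. Let $\alpha_*=\max R$ if $\beta>\beta_0$, and $\alpha_*=0$ otherwise.

**Theorem 1.** *All solitary waves and double layers have $\phi<0$, and their amplitude is the smallest positive root of $\mathcal M(y)=M$. The threshold $\beta_0$ satisfies $4/7<\beta_0<0.591$.*

*(a) If $\alpha>\alpha_*$, there is no double layer. A solitary wave exists if and only if $M_s<M<M_*$.*

*(b) If $\alpha\le\alpha_*$, let $y_1$ be the smallest root of $R(y)=\alpha$, and put $M_d=\mathcal M(y_1)$. A double layer exists if and only if $M=M_d$. A solitary wave exists if and only if $M_s<M<\max(M_d,M_*)$ and $M\ne M_d$.*

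**Step 1: Polarity.** We have

$$U''=g'(y)-M(M^2-2\psi)^{-3/2},$$

and (2) gives $U'''<0$ for $\psi\le0$. If $M<M_s$, then $U<0$ near $0$, so there is no wave. If $M\ge M_s$, then $U>0$ for all $\psi<0$, so there is no wave with $\phi>0$. If $M=M_s$, then $U<0$ for small $\psi>0$. Only $M>M_s$ with $\psi>0$ remains.

**Step 2: Speed law.** Put $u_0=\alpha\sqrt{2G}$. Then

$$U=\tfrac12(u_0^2-u^2),\qquad M=\frac\psi u+\frac u2,\qquad \mathcal M=\frac\psi{u_0}+\frac{u_0}2 .$$

We always have $u^2<2\psi$, while $u_0^2<2\psi$ exactly when $y<y_*$. Hence $U>0$ for $y\ge y_*$, and

$$U=\frac{uu_0(u+u_0)}{2\psi-uu_0}\,\bigl(M-\mathcal M(y)\bigr)\qquad(0<y<y_*),\tag{6}$$

with a positive prefactor. On $(0,y_*)$ we have $\mathcal M>\sqrt{2\psi}$, so every root of $\mathcal M=M$ there satisfies $2\psi<M^2$. Moreover $\mathcal M(0+)=M_s$, $\mathcal M(y_*-)=M_*$, and

$$\mathcal M'=Gg\,(2G)^{-3/2}(\alpha-R).\tag{7}$$

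Every root of $R=\alpha$ has $y/G>\alpha$, and so lies below $y_*$.

**Step 3: Shape of $R$.** The function $2G-yg$ equals $-GgR$. It vanishes with its derivative at $0$, and its second derivative is $-yg''$. By (2) and Rolle's theorem it has at most two positive zeros. It is positive near $0$ and near $\infty$. Thus $R\le0$ if $\beta\le\beta_0$, while $\{R>0\}$ is a bounded interval if $\beta>\beta_0$.

In the second case, let $y_c$ be a critical point of $R$ in that interval. Take $\alpha=R(y_c)$ and $M=\mathcal M(y_c)$. By (6) and (7), $U$ has a zero of order at least three at $y_c$, as well as one of order at least two at $0$.

The zeros of $U''$ are those of $\log g'+\frac32\log(M^2-2\alpha y)-\log M$. The derivative of this function vanishes only at roots of the cubic

$$(1-3\beta y+\beta y^2)(M^2-2\alpha y)+3\alpha(1-\beta-\beta y+\beta y^2).$$

The cubic is positive at $y=M^2/2\alpha$ and tends to $-\infty$, so at most two of its roots lie below that point. Counting multiplicity, $U''$ therefore has at most three zeros in $[0,M^2/2\alpha)$, and $U$ has at most five.

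It follows that $U$ has a double zero at $0$, a triple zero at $y_c$, and no others, and that $U''$ has exactly three zeros. Since $U''\to-\infty$ at the right endpoint, $U''(0)>0$. So $U$ passes from positive to negative at $y_c$, and by (6) and (7), $y_c$ is a nondegenerate maximum of $R$. Hence $R$ has exactly one critical point in $\{R>0\}$.

Now (7) gives three cases.

- If $\alpha>\alpha_*$, then $\mathcal M'>0$.
- If $\alpha=\alpha_*$, then $\mathcal M'>0$ except at $y_1$.
- If $\alpha<\alpha_*$, then $\mathcal M$ increases to a nondegenerate maximum at $y_1$, decreases to a minimum, and increases again.

Together with (6), this proves (a) and (b).

**Step 4: Bounds on $\beta_0$.** Evaluating at $y=3$ gives $\beta_0\le(e^3+5)/(6e^3-78)<0.591$. For the lower bound,

$$\frac{e^y(7P_0-4P_1)}{y^3}=\frac76-\frac{5y}{12}-\frac{y^2}{40}+\sum_{k\ge6}\frac{7k-38}{k!}\,y^{k-3}.$$

The first three terms have a positive sum for $y\le2.4$. For $y\ge2.4$, discard the terms with $k>9$. The remaining polynomial is convex there. At $y=3$ its value exceeds $0.17$ and its slope lies in $(0,0.11)$, so its tangent line is positive for $y\ge2.4$. Thus $P_0/P_1>4/7$ everywhere. Since this ratio tends to infinity at both ends, $\beta_0>4/7$. ∎

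## 4. Evans Function Method

In this section $h$ is any smooth function with $h(0)=1$ and $h'>0$. Take a solitary wave of (3) with $\psi>0$ and $m_0:=M^2h'(0)>1$. It decays exponentially and depends smoothly on $M$.

In (4) the wave is a function of $\tau=t-a/M$. Place the crest at $\tau=0$, and write $q=h(\psi)$ and $m=M^2Jh'(\psi)$. Then

$$J=1-u/M,\qquad u'=E,\qquad \psi'=MJE,\qquad E'=M(Jq-1).\tag{8}$$

The functions $J,u,\psi$ are even, and $E$ is odd. Define the momentum

$$Q(M)=\int(n-1)u\,dx=\int u^2\,d\tau .$$

Perturbations $(j,v)$ of $(J,u)$ are taken in $X=H^s(\mathbb R)\times H^{s+1}(\mathbb R)$, with any fixed integer $s\ge2$. The linearization of (4) in the variables $(t,\tau)$ is

$$\mathcal L(j,v)=(-j'-v'/M,\;-v'+e),\qquad f'=M(Je+Ej),\qquad e'=M(qj+Jh'f).\tag{9}$$

Here $(f,e)$ is the perturbation of $(\psi,E)$. It is uniquely determined in $H^{s+1}\times H^{s+1}$, because $-\partial_\tau J^{-1}\partial_\tau+M^2Jh'$ is coercive. We call the wave *spectrally stable* if $\mathcal L$ has no spectrum in $\operatorname{Re}\lambda>0$.

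**Step 1: Reduction.** For an eigenvalue $\lambda\ne0$, set

$$\xi=(v+Mj)/\lambda,\qquad p=e+q\xi,\qquad \chi=(f+E\xi)/M .$$

Then $j=-\xi'/M$, and by (8) the eigenvalue problem for $Z=(\xi,v,p,\chi)$ is

$$\xi'=v-\lambda\xi,\qquad v'=p-q\xi-\lambda v,\qquad p'=m\chi,\qquad \chi'=Jp-\xi.\tag{10}$$

The exponents $\mu$ at infinity satisfy

$$(\lambda+\mu)^2(m_0-\mu^2)=\mu^2.\tag{11}$$

For $\operatorname{Re}\lambda>0$ no root is imaginary. For large real $\lambda$ the roots are near $\pm\sqrt{m_0}$ and $-\lambda\pm i$. So exactly one root $\mu(\lambda)$ has positive real part. It continues analytically to $\mu(0)=\sqrt{m_0-1}$.

Whenever $\mu$ is simple and has strictly the largest real part, there is a unique solution, analytic in $\lambda$, with

$$e^{-\mu\tau}Z\to\Bigl(\frac1{(\lambda+\mu)^2+1},\ \frac{\lambda+\mu}{(\lambda+\mu)^2+1},\ 1,\ \frac{\mu}{m_0}\Bigr)\qquad(\tau\to-\infty);\tag{12}$$

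see [16, §1]. We define

$$D(\lambda)=(\chi p-\xi v)\big|_{\tau=0}.$$

**Step 2: For $\operatorname{Re}\lambda>0$, the spectrum consists of the zeros of $D$, and these are eigenvalues.** The resolvent equation is a first-order system for $(j,v,f,e)$. It is a relatively compact perturbation of a hyperbolic system with constant coefficients, so it is Fredholm of index zero. Only eigenvalues can therefore occur.

For solutions $Z,\tilde Z$ of (10) with parameters $\lambda,\tilde\lambda$, put $W(Z,\tilde Z)=\xi\tilde v-v\tilde\xi+\chi\tilde p-p\tilde\chi$. Then

$$W'=-(\lambda+\tilde\lambda)(\xi\tilde v-v\tilde\xi).\tag{13}$$

The reflection $\tilde Z(\tau)=(\xi,-v,p,-\chi)(-\tau)$ solves (10) with parameter $-\lambda$ and decays at $+\infty$. Thus $W(\cdot,\tilde Z)$ is a nonzero linear functional on the solutions with parameter $\lambda$. It vanishes on the three-dimensional subspace of solutions decaying at $+\infty$, so that subspace is its kernel. Finally, $W(Z,\tilde Z)=2D(\lambda)$.

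**Step 3: Near zero,**

$$D(\lambda)=C\,Q'(M)\lambda^2+O(\lambda^3),\qquad C>0.\tag{14}$$

Let $\mathcal D=M\partial_M-\tau\partial_\tau$ and $Y=\int_{-\infty}^\tau u$, and put

$$Z_0=(u,\ E,\ M(q-1),\ E),\qquad Z_1=\bigl(\mathcal DY,\ \mathcal Du,\ \mathcal DE+q\mathcal DY,\ (\mathcal D\psi+E\mathcal DY)/M\bigr).$$

By (8), $Z_0$ solves (10) at $\lambda=0$. Using also $\partial_\tau\mathcal D=(\mathcal D-1)\partial_\tau$, one checks that $Z_1$ solves the $\lambda$-derivative of (10) there. Both decay exponentially at $-\infty$, and at $\lambda=0$ every such solution of (10) is a multiple of $Z_0$. After multiplying $Z$ by a real polynomial that is nonzero at $0$, we may assume $Z=Z_0+\lambda Z_1+O(\lambda^2)$.

Since $v_0(0)=\chi_0(0)=0$,

$$D=W(Z,Z_0)(0)+\lambda^2(\chi_1p_1-\xi_1v_1)(0)+O(\lambda^3).$$

By (13), $W(Z,Z_0)(0)=\lambda^2\int_{-\infty}^0(v_1u-\xi_1u')\,d\tau+O(\lambda^3)$. Integration by parts gives

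$$\int_{-\infty}^0(v_1u-\xi_1u')\,d\tau=-(\xi_1u)(0)+\int_{-\infty}^0(2u\,\mathcal Du-u^2)\,d\tau=-(\xi_1u)(0)+\tfrac12MQ'.$$

At the crest $\mathcal DE=E=0$, so the boundary terms add up to $\xi_1(q\mathcal D\psi/M-\mathcal Du-u)$. This vanishes, as one sees by differentiating the crest relation $\int_0^\psi h=Mu$ in $M$. This proves (14).

**Step 4: $D(\lambda)>0$ for large real $\lambda$.** Let $\varepsilon=\min\{\frac13\inf J,\ 1/(2\sup q)\}$ and $\lambda>1/\varepsilon$. By (12), $Z$ starts in the cone

$$0<\xi<\varepsilon p,\qquad 0<v<\varepsilon p,\qquad \chi>0 .$$

In this cone $p'>0$, $\chi'>0$ and $p-q\xi>0$. Hence $v$ and $\xi$ stay positive. On the face $\xi=\varepsilon p$ we have $\xi'<0$, and on the face $v=\varepsilon p$ we have $v'<0$. So the cone is invariant. Within it,

$$(\chi p-\xi v)'=m\chi^2+Jp^2-2\xi p-v^2+q\xi^2+2\lambda\xi v\ge(J-2\varepsilon-\varepsilon^2)p^2>0 .$$

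Integrating from $-\infty$ gives $D(\lambda)>0$.

## 5. Unstable Solutions

Call a solitary wave *unstable* if both of the following hold.

- $\mathcal L$ has an eigenvalue $\lambda>0$.
- System (4) has a solution for $t\le0$ that converges to the wave in $X$ at the rate $e^{\lambda t}$ as $t\to-\infty$, and is not a translate of the wave at $t=0$.

The second property implies orbital instability: arbitrarily small perturbations reach a fixed distance from all translates.

**Theorem 2.** *In (a) and (b), $h$ is any smooth function with $h(0)=1$ and $h'>0$, and the waves are as in Section 4.*

*(a) A solitary wave with $Q'(M)<0$ is unstable.*

*(b) Suppose that at $M=M_d$ we have $U''(0)>0$, and that the first two positive zeros of $U$ are a double zero $\psi_1$ and a simple zero $\psi_3<M_d^2/2$. Then every solitary wave with $M-M_d>0$ sufficiently small is unstable. For system (1), this applies whenever $\alpha<\alpha_*$ and $M_d<M_*$.*

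*(c) For system (1) with $\beta>\beta_0$ and $\alpha-\alpha_*>0$ sufficiently small, the branch that starts at the KdV pulse contains an interval of unstable waves.*

**Proof of (a).** By Steps 3 and 4 of Section 4, $D$ has a positive zero. Let $\lambda$ be the largest one, with real eigenfunction $V_1$. By Step 2, $k\lambda$ lies in the resolvent set for every $k\ge2$.

By the implicit function theorem, the last two equations of (4) determine the perturbation of $E$ in $H^{s+1}$ as a smooth function of the perturbation of $J$ in $H^s$. The perturbation $V\in X$ therefore satisfies

$$V_t=\mathcal LV+\mathcal N(V),$$

where $\mathcal N$ is smooth on a ball of $X$ and vanishes to second order at $0$. Since $\mathcal L+\partial_\tau$ is bounded, $\|e^{t\mathcal L}\|\le e^{C_0|t|}$.

Choose $N$ with $(N+1)\lambda>C_0$, and put $V^{\rm ap}=\sum_{k=1}^Ne^{k\lambda t}V_k$. Matching powers of $e^{\lambda t}$ expresses $(k\lambda-\mathcal L)V_k$ through $V_1,\dots,V_{k-1}$, and so determines each $V_k$. The residual $\rho=\mathcal LV^{\rm ap}+\mathcal N(V^{\rm ap})-V^{\rm ap}_t$ is $O(e^{(N+1)\lambda t})$. For $t_0$ sufficiently negative, the map

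$$w\mapsto\int_{-\infty}^te^{(t-t')\mathcal L}\bigl[\mathcal N(V^{\rm ap}+w)-\mathcal N(V^{\rm ap})+\rho\bigr]\,dt'$$

is a contraction on a ball in the norm $\sup_{t\le t_0}e^{-(N+1)\lambda t}\|w\|_X$. Its fixed point gives a solution $V=e^{\lambda t}V_1+O(e^{2\lambda t})$.

Translates of the wave are stationary in this frame. If the solution were a translate at $t_0$, uniqueness would make $V$ constant in time, which is false. Shifting $t_0$ to $0$ completes the proof.

**Proof of (b).** At fixed $\psi$ we have $U_M=u^2/(M-u)>0$. For small $\epsilon=M-M_d>0$, the first positive zero $\psi_m$ of $U$ is therefore simple and close to $\psi_3$. Also

$$Q=2\int_0^{\psi_m}U_M\,(2U)^{-1/2}\,d\psi .\tag{15}$$

Let $I$ be a small fixed interval around $\psi_1$. The part of (15) outside $I$ is smooth in $M$ up to $M_d$. Indeed, its integrand is smooth at $\psi=0$, and the substitution $\psi=\psi_m-\zeta^2$ removes the singularity at the turning point.

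On $I$, $U$ is bounded above and below by positive multiples of $\epsilon+(\psi-\psi_1)^2$. Hence, for some $c>0$,

$$Q'=O(1)+2\int_IU_{MM}(2U)^{-1/2}\,d\psi-2\int_IU_M^2(2U)^{-3/2}\,d\psi\le O(|\log\epsilon|)-c/\epsilon .$$

So $Q'\to-\infty$, and (a) applies. For system (1), the hypotheses follow from (6) and Step 3 of Section 3.

**Proof of (c).** Let $M_c$ be the double-layer speed at $\alpha=\alpha_*$, and fix $M_1\in(M_c,M_*)$. The wave of speed $M_1$ persists as $\alpha\downarrow\alpha_*$, and $Q(M_1)$ stays bounded. By Theorem 1(a), all speeds in $(M_s,M_1]$ then lie on one smooth branch.

At $(\alpha_*,M_c)$ the first positive zero of $U$ is triple. Fatou's lemma in (15) therefore gives $Q(M_c)\to\infty$ as $\alpha\downarrow\alpha_*$. Thus $Q'<0$ on a subinterval of $(M_c,M_1)$. ∎

## 6. Stable Solutions at Large Mach Number

**Theorem 3.** *Let $0<\alpha<1$ and $0\le\beta<4/5$. Every solitary wave of (1) with sufficiently large $M$ is spectrally stable.*

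Put $\nu=\sqrt{1+\alpha}$ and $\mathcal S=\{\operatorname{Re}\lambda>0\}\cup\{|\lambda|\le1\}$. Fix a large level $\Psi$ and set $\eta=e^{-\Psi/4\alpha}$. Let $\tau=-T<0$ be the point where $\psi=\Psi$, and put $\theta=\tau+T$. The constants $c,C$ are independent of $\Psi$, $M$ and $\lambda$. The symbol $o(1)$ refers to $M\to\infty$ at fixed $\Psi$, uniformly on $\mathcal S$.

**Step 1: The profile.** For $1\le\psi\le M$ and large $M$, we have $J\ge1/2$ and $u\le2\psi/M$. Convexity of $G$ then gives $U\ge c$, so $\psi'=MJ\sqrt{2U}\ge cM$ before the crest. Thus $\psi\ge\min(\Psi+cM\theta,\,M)$ for $0\le\theta\le T$.

Both $g'$ and $1-g$ are $O(e^{-3y/4})$, so

$$0\le m/M^2+(\nu^2-q)\le C\bigl(\eta^3e^{-cM\theta}+e^{-cM}\bigr)\qquad(0\le\theta\le T),\tag{16}$$

and both terms in the middle are nonnegative.

By (8), $J''=1-qJ$, and $(J,J')=(1,0)+o(1)$ at $\theta=0$. On $0\le\theta\le\min(T,2\pi/\nu)$, $J$ therefore converges in $C^1$ to

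$$J_\infty=(1+\alpha\cos\nu\theta)/\nu^2 .$$

Since $J'\le0$ up to the crest, $\limsup T\le\pi/\nu$. At the crest, $J=(y-\alpha G)/(y+\alpha G)$ tends to $(1-\alpha)/(1+\alpha)=\min J_\infty$. Hence $T\to\pi/\nu$.

**Step 2: The region $\theta\le0$.** By Rouché's theorem, (11) has a simple root within distance $1$ of $\sqrt{m_0}$ for every $\lambda\in\mathcal S$. For $|\lambda|\le1$, the other roots are bounded or lie near $-\sqrt{m_0}$. So $Z$ is defined and analytic throughout $\mathcal S$.

In this region $k:=m/M^2$ lies in $[k_0,k_1]$, with $k_0=c\eta^4$ and $k_1=C$. The ratio $r=M\chi/p$ satisfies

$$r'/M=J-\xi/p-kr^2,\qquad p'/p=Mkr.$$

Consider the rectangle

$$r_-\le\operatorname{Re}r\le r_+,\qquad |\operatorname{Im}r|\le r_-,\qquad\text{where } r_-=\frac1{2\sqrt{k_1}},\quad r_+=r_-+\sqrt{2/k_0}.$$

By (12), $r(-\infty)=(1-\beta)^{-1/2}+o(1)$, which lies in its interior. While $r$ remains in the rectangle, $|p|$ grows at a rate of at least $Mk_0r_-$. Duhamel's formula for the first two equations of (10) then gives

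$$|\xi|+|v|\le C\int_{-\infty}^\tau e^{C(\tau-\tau')}|p(\tau')|\,d\tau'=o(1)\,|p(\tau)|.$$

This estimate is uniform in $\lambda$, because $\lambda$ enters the propagator only through the factor $e^{-\lambda(\tau-\tau')}$.

On the left side of the rectangle, $\operatorname{Re}r'/M\ge\frac14-o(1)$. On the right side, $\operatorname{Re}r'/M\le-1+o(1)$. On the horizontal sides, $|\operatorname{Im}r|'/M\le o(1)-2k_0r_-^2$. So $r$ cannot leave.

In particular $p\ne0$, and we may renormalize $Z$ so that $p=1$ at $\theta=0$. This does not change the zeros of $D$ or their orders. At $\theta=0$ we then have

$$|\xi|+|v|=o(1),\qquad|\chi|\le C\eta^{-2}/M.$$

**Step 3: The region $0\le\theta\le T$.** Let $\bar p=\sup|p|$ on this interval. From (10), $|\xi|+|v|\le C\bar p$ and $|\chi|\le C\eta^{-2}/M+C\bar p\,\theta$. By (16),

$$|p-1|\le\int_0^Tm|\chi|\,d\theta\le C\eta+(C\eta^3+o(1))\,\bar p .$$

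Thus $p=1+O(\eta)+o(1)$. A second use of Duhamel's formula shows that, with errors $O(\eta)+o(1)$,

$$\xi=\int_0^\theta e^{-\lambda\sigma}\frac{\sin\nu\sigma}{\nu}\,d\sigma,\qquad v=\int_0^\theta e^{-\lambda\sigma}\cos\nu\sigma\,d\sigma,\qquad \chi=\int_0^\theta(J_\infty-\xi)\,d\sigma .$$

Put $z=\lambda/\nu$ and $\omega=(1+e^{-\pi z})/(1+z^2)$. At $\theta=\pi/\nu$ these expressions equal

$$\xi=\frac{\omega}{\nu^2},\qquad v=\frac{z\omega}{\nu},\qquad \chi=\frac1{\nu^3}\Bigl(\pi-\frac{\pi-2z\omega}{1+z^2}\Bigr).$$

Consequently $\sup_{\mathcal S}|D-D_\infty|\le C\eta+o(1)$, where

$$D_\infty=\frac{z\,F(z)}{\nu^3(1+z^2)^2},\qquad F(z)=\pi z(1+z^2)+1-e^{-2\pi z}.\tag{17}$$

**Step 4: The zeros.** For real $b$, $\operatorname{Re}F(ib)=1-\cos2\pi b\ge0$. It follows that the only imaginary zeros of $F$ are $0$ and $\pm i$. The zero at $0$ is simple. Those at $\pm i$ are exactly double, since $F'(\pm i)=0$ and $F''(\pm i)=-4\pi^2\pm6\pi i$.

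For small $\varepsilon>0$, the function $F+\varepsilon$ has positive real part on the imaginary axis. Along a large right semicircle its argument increases by approximately $3\pi$. Down the axis it increases by approximately $\pi$. So $F+\varepsilon$ has exactly two zeros in the right half-plane.

The double zeros of $F$ split according to $(z\mp i)^2\sim\varepsilon/(2\pi^2\mp3\pi i)$. Each of them therefore sends one zero into the right half-plane, and these account for both. Any zero of $F$ in the open right half-plane would produce a third, so there is none.

Hence $D_\infty$ is entire, and its only zero in $\operatorname{Re}\lambda\ge0$ is a double zero at the origin. Also $D_\infty\to\pi/\nu^3$ at infinity in that half-plane. Choose a small disc around $0$ containing no other zero. Then $|D_\infty|$ has a positive lower bound on the boundary of the disc and on the part of the right half-plane outside it.

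Take first $\Psi$ and then $M$ large. Then $D$ has no zero in that part of the half-plane, and by Rouché's theorem it has exactly two in the disc. By (14), both are at $\lambda=0$. Step 2 of Section 4 now gives spectral stability. ∎

## 7. Results and discussion

At small amplitude the exact speed law reads

$$M=M_s+\frac{1+3\alpha(1-\beta)^2}{6(1-\beta)^{3/2}}\,|\phi|_{\max}+O(|\phi|_{\max}^2),$$

which is the speed–amplitude relation of the KdV pulse in [1]. Every solitary wave has $M>M_s$ and so decays exponentially. No smooth pulse of the full system has the algebraic tail of the rational KdV solution.

The upper limit $M_*$ is the familiar one set by infinite compression of the cold fluid [3, 4]. It is absent for $\alpha\le1$. In particular, there is no upper Mach number at the value $\alpha=0.05$ used for the pseudo-potential plots of [1]. For $\alpha<1$, the fast waves expel almost all hot electrons, and each cold electron performs one oscillation of frequency $\sqrt{1+\alpha}$ as the wave passes. The peak cold density tends to $(1+\alpha)/(1-\alpha)$, while the potential grows like $M^2$.

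When $\beta>\beta_0$ and $\alpha<\min(1,\alpha_*)$, all three theorems apply. The KdV branch ends in a double layer at $M_d$, where the amplitude jumps. Just above $M_d$, $U$ has three interior extrema, so the electric field has the subsidiary maxima of a supersoliton. These waves are unstable, and the same branch becomes spectrally stable at large $M$. For $\delta=0.48$, direct evaluation gives $R(2)>3$, so this sequence occurs for every $\alpha<1$.

The bound $\beta_0>4/7$ shows that double layers require $\delta>1/4$. In that range the Cairns distribution is no longer monotone in speed, and kinetic effects omitted from (1) may matter. Theorem 2(b) does not depend on the Cairns form. It also covers the cold-ion models with two Boltzmann or kappa electron populations in [9], whenever their pseudo-potentials have the stated shape.

## 8. Conclusion

For $\delta<1/2$, the existence problem for solitary waves and double layers in the model of [1] is solved completely. Supersolitons near a double layer are linearly and nonlinearly unstable, and for $\alpha<1$ all sufficiently fast solitary waves are spectrally stable. We have not decided stability at every intermediate speed, nor proved nonlinear stability of the fast waves.
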